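\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\Sg{\mathbf{S}}
\def\trop{{\R^\flat}}
\def\Frac{{\rm Frac}\,}
\def\Hom{{\rm Hom}}
\def\sign{{\rm sign}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\begin{document}

\title{The Witt construction for perfect hyperfields of characteristic one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Witt vectors, hyperfields, Frobenius, semifields.}

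\begin{abstract}
We determine the range of the archimedean Witt construction of Connes and Consani among perfect hyperfields of characteristic one. Such a hyperfield has a universal $W$-model if and only if it is the signed tropical hyperfield of a totally ordered abelian group, and it is then a quotient of this model. The proof rests on a rigidity theorem: a lift of a single power map forces the residue of a sum of Teichm\"uller lifts to be its signed leading term. With no hypothesis of perfection, we prove that the signed tropical hyperfields form the largest class, stable under ultrapowers, of hyperfields of characteristic one with a universal $W$-model. Finally, we construct a hyperaddition of characteristic one on $\R$ whose universal $W$-model exists but does not recover it. Thus perfection cannot be omitted from the first statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

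This paper classifies the perfect hyperfields of characteristic one which admit a Witt construction in the sense of A.~Connes and C.~Consani \cite{CC}.

The Witt ring of a perfect field of characteristic $p$ has a residue map and a multiplicative section, and it is universal among complete rings with these data. In \cite{CC} this property is turned into a definition. A {\em $W$-model} $(K,\rho,\tau)$ of a hyperfield $(H,\boxplus,\cdot)$ consists of a field $K$, a homomorphism of hyperfields $\rho:K\to H$, and a multiplicative map $\tau:H\to K$ with $\rho\circ\tau={\rm id}$. Morphisms of $W$-models are the field homomorphisms compatible with $\rho$ and $\tau$. An initial object is called {\em universal} and is written $W(H)$. If $G=\rho^{-1}(1)$ is the kernel of a model, then $\rho$ induces a bijective homomorphism $K/G\to H$ from Krasner's quotient hyperfield (\cf \cite{CCabs}). Its inverse need not be a homomorphism.

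The universal thickening of $\R$ and the real period rings of \cite{CC} are built on the following result (\cite{CC}, Theorem 3.4): Viro's tropical real hyperfield $\trop$ \cite{V} has the universal $W$-model $W=\Frac\Q[\R_+^\times]$, and $W/G\to\trop$ is an isomorphism. The same statement is given there for a complex analogue $\C^\flat$. Both hyperfields are of {\em characteristic one}, \ie $x\boxplus x=\{x\}$, and both are {\em perfect}, \ie $x\mapsto x^n$ is an automorphism for every odd $n>0$. Since every perfect field of characteristic $p$ has a Witt ring, one asks which perfect hyperfields of characteristic one have a universal $W$-model. To our knowledge, no criterion has been given.

For a totally ordered abelian group $\Gamma$, written multiplicatively, let $\Sg(\Gamma)=\{0\}\cup(\{\pm1\}\times\Gamma)$. Put $|\pm\gamma|=\gamma$ and let $|0|=0$ lie below $\Gamma$. The {\em signed tropical hyperfield} $\Sg(\Gamma)$ has the hyperaddition
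\begin{equation}\label{law}
x\boxplus y=\{x\}\quad\text{if }|x|>|y|\text{ or }x=y,\qquad
x\boxplus(-x)=\{z : |z|\le|x|\}.
\end{equation}
Thus $\trop=\Sg(\R_+^\times)$, while $\C^\flat$ comes from the lexicographic order on $\C$. These hyperfields are well known (\cf \cite{AGT,MS}). By the classification of N.~Bowler and T.~Su \cite{BS}, they are the hyperfields of characteristic one in which $x\boxplus y$ is a singleton for $y\ne-x$. Our main result is the following (\cf Theorem~\ref{main}).

\begin{thmi}
Let $H$ be a perfect hyperfield of characteristic one. Then $H$ has a universal $W$-model if and only if $H\simeq\Sg(\Gamma)$ for a totally ordered abelian group $\Gamma$. In that case $W(H)=\Frac\Q[\Gamma]$ and $W(H)/G\to H$ is an isomorphism. The same holds if $x\mapsto x^n$ is only assumed to be an automorphism for one integer $n\ge2$.
\end{thmi}

The argument of \cite{CC} applies to every $\Sg(\Gamma)$, and the new content is the converse. It shows that a universal property on the side of fields forces the hyperaddition to be single valued away from $y=-x$. It also singles out $\trop$: this is the only perfect hyperfield of characteristic one on the multiplicative monoid $\R$ which has a closed graph and a universal $W$-model (Corollary~\ref{unique}).

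The proof has two parts. In Section~\ref{sec:leading} we show that if the residue map of a universal model is given by leading terms, then $H$ is signed tropical; otherwise one could reverse the order on a convex subgroup and get a second model. In Section~\ref{sec:frob} we produce the leading terms from the Frobenius, by a rigidity theorem valid for arbitrary models (\cf Theorem~\ref{rigid}).

\begin{thmi}
Let $(K,\rho,\tau)$ be a $W$-model of a hyperfield $H$ of characteristic one. Assume that for some $n\ge2$ there is an endomorphism $F$ of $K$ with $F(\tau(x))=\tau(x)^n$ and $\rho(F(f))=\rho(f)^n$ for all $x\in H$, $f\in K$. Then $H^\times=\{\pm1\}\times\Gamma$ for a totally ordered group $\Gamma$, and
\begin{equation}\label{lead}
\rho\Big(\sum_{i=1}^r a_i\tau(\gamma_i)\Big)=\sign(a_1)\,\gamma_1
\qquad\text{for all }a_i\in\Q^\times,\ \gamma_1>\dots>\gamma_r .
\end{equation}
\end{thmi}

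The main tool is the representation theorem of Krivine and Kadison--Dubois, applied to a ring of bounded elements attached to $G$. This way of extracting a valuation from an additively closed subgroup of a field is due to E.~Becker \cite{Be}, who considered subgroups with torsion quotient. Here that hypothesis is replaced by the dynamics of $x\mapsto x^n$ on the projective line, which reduces the problem to the four fixed points $0,\infty,\pm1$.

In Section~\ref{sec:twist} we vary the section $\tau$, and obtain criteria which apply to all hyperfields of characteristic one (\cf Theorem~\ref{tfae}).

\begin{thmi}
For a hyperfield $H$ of characteristic one the following are equivalent.

$(i)$~$H\simeq\Sg(\Gamma)$ for some totally ordered abelian group $\Gamma$.

$(ii)$~$H$ has a universal $W$-model, and this model has an endomorphism $F$ as above.

$(iii)$~$H$ has a universal $W$-model, and some $W$-model of $H$ contains the field $\R$.

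$(iv)$~$H$ and all its ultrapowers have universal $W$-models.
\end{thmi}

One might expect that the existence of $W(H)$ alone implies $(i)$, or at least that $W(H)$ always recovers $H$. In Section~\ref{sec:exotic} we disprove both statements (\cf Theorem~\ref{exotic}).

\begin{thmi}
There is a hyperfield $H$ of characteristic one, with multiplicative monoid $\R$, whose universal $W$-model exists and has the same field $W=\Frac\Q[\R_+^\times]$ and the same section as that of $\trop$, but for which $W/G\to H$ is not an isomorphism.
\end{thmi}

Appendix~\ref{app} proves the variant of the fundamental theorem of projective geometry which is used in this construction.

\section{$W$-models in characteristic one}\label{sec:models}

In this section we collect the elementary properties of $W$-models. We refer to \cite{CCad}, \S2 for the axioms of (commutative) hyperfields, which include reversibility: $z\in x\boxplus y$ if and only if $x\in z\boxplus(-y)$. A homomorphism is a multiplicative map $\rho$ which preserves $0$ and $1$ and satisfies $\rho(x\boxplus y)\subset\rho(x)\boxplus\rho(y)$.

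Until the end of Section~\ref{sec:twist}, $H$ denotes a hyperfield of characteristic one. One has $-1\neq1$ in $H$, since $0\notin1\boxplus1$. We put $D=1\boxplus(-1)$.

\begin{lem}\label{lemD}
One has $z\in D$ if and only if $1\in1\boxplus z$. The set $D$ contains $0,\pm1$ and is stable under hyperaddition and multiplication.
\end{lem}
\begin{proof}
The first assertion is reversibility. It gives $0,1\in D$, and $-D=D$. Next, $D\boxplus D=(1\boxplus1)\boxplus((-1)\boxplus(-1))=D$. For $z\in D$ one gets $zD=z\boxplus(-z)\subset D$.
\end{proof}

By a {\em semifield} in a field $K$ we mean a subgroup of $K^\times$ which is stable under addition. A semifield can only exist in characteristic zero, and it contains $\Q_+^\times$. It is torsion free, since the powers of a root of unity $\ne1$ have sum zero.

Let $(K,\rho,\tau)$ be a $W$-model of $H$. Only $0$ is mapped to $0$ by $\rho$. The condition $x\boxplus x=\{x\}$ shows that {\em every fibre of $\rho$ is stable under addition}. In particular the kernel $G$ is a semifield, and the fibres are stable under linear combinations with coefficients in $G$. Since $\tau$ is injective and $\tau(-1)^2=1$, one has $\tau(-1)=-1$. We identify $H^\times$ with $T=\tau(H^\times)$, so that
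\[
K^\times=T\times G
\]
and $\rho$ is the first projection. The symbol $+$ always denotes the addition of a field.

We call $e\in K$ {\em infinitesimal} if $1+ae\in G$ for all $a\in\Q$, and we let $I$ be the set of such elements.

\begin{lem}\label{lemI}
$I$ is a $\Q$-vector space stable under multiplication. It contains no non-zero algebraic number, and $\rho(I)\subset D$.
\end{lem}
\begin{proof}
Stability follows from the identities
\begin{align*}
2(1+a(e+e'))&=(1+2ae)+(1+2ae'),\\
2(1+aee')&=(1+ae)(1+e')+(1-ae)(1-e').
\end{align*}
If $e\in I$ is algebraic and non-zero, then $1$ is a rational polynomial in $e$ without constant term. This gives $1\in I$ and $0\in G$, which is absurd. Finally $1=\rho(1+e)\in1\boxplus\rho(e)$ for $e\in I$.
\end{proof}

The next lemma will be used to exclude roots of unity.

\begin{lem}\label{cyclo}
Let $\zeta\ne\pm1$ be a root of unity and $P$ a semifield in $E=\Q(\zeta)$.

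$(i)$~The group $E^\times/P$ is not a torsion group.

$(ii)$~There is no automorphism $\sigma$ of $E$ and integer $n\ge2$ with $\sigma(c)/c^n\in P$ for all $c\in E^\times$.
\end{lem}
\begin{proof}
$(i)$~The numbers $(a+\zeta)/(a+\zeta^{-1})$, $a\in\Q$, are pairwise distinct, so one of them, say $w$, is not a root of unity. All conjugates of $w$ have modulus one. Suppose that $g=w^N\in P$ with $N\ge1$. Since $g\neq1$, its monic minimal polynomial $Q(t)$ is positive on $[0,\infty)$. By P\'olya's theorem \cite{P}, for such a polynomial $(1+t)^mQ(t)$ has positive coefficients when $m$ is large. Evaluating at $g$ gives $0\in P$, a contradiction.

$(ii)$~Otherwise $\sigma^j(c)\equiv c^{n^j}$ modulo $P$ for all $j$. Taking for $j$ the order of $\sigma$ contradicts $(i)$.
\end{proof}

The following proposition is Theorem 3.4 of \cite{CC} with an arbitrary ordered group in place of $\R_+^\times$. We recall the argument.

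\begin{prop}\label{exist}
The field $W=\Frac\Q[\Gamma]$, with $\tau(\pm\gamma)=\pm[\gamma]$, $\tau(0)=0$ and with $\rho$ defined by \eqref{lead}, is the universal $W$-model of $\Sg(\Gamma)$. The map $W/G\to\Sg(\Gamma)$ is an isomorphism.
\end{prop}
\begin{proof}
Formula \eqref{lead} is multiplicative on $\Q[\Gamma]$ and so extends to $W$. Let $f,g\in\Q[\Gamma]$ be non-zero. If $\rho(f)\ne-\rho(g)$, the leading terms do not cancel and $\rho(f+g)$ is the value given by \eqref{law}. If $\rho(f)=-\rho(g)$, then $|\rho(f+g)|\le|\rho(f)|$. Clearing denominators, one sees that $\rho$ is a homomorphism on $W$. Every element of $x\boxplus(-x)$ is the image of one of the sums $2\tau(x)-\tau(x)$, $\tau(x)-2\tau(x)$, $(\tau(x)+\tau(z))-\tau(x)$ with $|z|<|x|$. This proves the last assertion.

In any $W$-model $K$ of $\Sg(\Gamma)$, the left side of \eqref{lead} belongs to the hypersum of the $\sign(a_i)\gamma_i$, which is $\{\sign(a_1)\gamma_1\}$. Hence the ring homomorphism $\Q[\Gamma]\to K$ given by the section is injective and compatible with the residue maps. Its extension to $W$ is the unique morphism of $W$-models.
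\end{proof}

\section{Leading terms and universality}\label{sec:leading}

In this section we reduce the classification to a property of elements of the form $1+ay$. Given a $W$-model $(K,\rho,\tau)$ of $H$, let $\mu$ be the torsion subgroup of $T$ and let $k=\Q(\mu)\subset K$. We call {\em monomials} the elements $cx$ with $c\in k^\times$ and $x\in T$.

\begin{defn}\label{defmono}
A $W$-model is monomial if, for all $c\in k^\times$ and $x\in T\setminus\mu$, one of the elements $cx$ and $(cx)^{-1}$ is infinitesimal.
\end{defn}

\begin{lem}\label{graded}
Let $(K,\rho,\tau)$ be a monomial $W$-model and $\Gamma=T/\mu$.

$(i)$~The degree $|cx|:=x\mu\in\Gamma$ of a monomial is well defined. There is a total order on the group $\Gamma$ such that a monomial $y$ is infinitesimal if and only if $|y|<1$.

$(ii)$~Every non-zero element $f$ of the subring $R=k[T]\subset K$ is uniquely a sum $y_1+\dots+y_r$ of monomials with $|y_1|>\dots>|y_r|$, and $\rho(f)=\rho(y_1)$.

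$(iii)$~If $\mu=\{\pm1\}$, then $T\simeq\{\pm1\}\times\Gamma$ and \eqref{lead} holds.
\end{lem}
\begin{proof}
$(i)$~By Lemma~\ref{lemI} one has $I\cap k=\{0\}$. Hence $T\cap k=\mu$, and the degree is well defined. For $c,c'\in k^\times$, the elements $cx$ and $(c'x)^{-1}$ cannot both be infinitesimal, since their product lies in $k^\times$. Thus for $x\notin\mu$ exactly one of the inclusions $kx\subset I$, $kx^{-1}\subset I$ holds. The classes of the $x$ with $kx\subset I$ are stable under multiplication, so they are the elements $<1$ of a total order.

$(ii)$~The monomials of a given degree form, together with $0$, a line over $k$. This gives the existence of the expansion. Any such sum is of the form $y_1(1+e)$ with $e\in I$. It is therefore non-zero, which gives uniqueness, and its image by $\rho$ is $\rho(y_1)$.

$(iii)$~The element $-1$ is not a square in $T$, so some character $T/T^2\to\{\pm1\}$ maps it to $-1$. This splits $T\to\Gamma$, and \eqref{lead} follows from $(ii)$.
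\end{proof}

\begin{thm}\label{criterion}
If $H$ has a universal $W$-model which is monomial, then $H\simeq\Sg(\Gamma)$ for a totally ordered abelian group $\Gamma$.
\end{thm}
\begin{proof}
Let $(W,\rho,\tau)$ be this model. We keep the notation of Lemma~\ref{graded}. By Lemma~\ref{lemI}, $\rho(y)\in D$ for every monomial $y$ with $|y|<1$. We first show that, for a monomial $y$,
\begin{equation}\label{notD}
|y|>1\ \Longrightarrow\ \rho(y)\notin D.
\end{equation}
Suppose that $y_0$ has degree $\delta>1$ and that $\rho(y_0)\in D$. Let $\Delta\subset\Gamma$ be the convex subgroup generated by $\delta$. We define a second total order $\prec$ on the group $\Gamma$ by reversing the order of $\Delta$ and keeping that of $\Gamma/\Delta$. Thus $\gamma\prec1$ means that either $\gamma\in\Delta$ and $\gamma>1$, or $\gamma\notin\Delta$ and $\gamma<1$. If $|y|\prec1$, then $|y|<\delta^j$ for some $j\ge0$, and Lemma~\ref{lemD} gives $\rho(y)=\rho(y_0)^j\rho(y/y_0^j)\in D$. It follows that for any two monomials
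\begin{equation}\label{absorb}
|z|\prec|y|\ \Longrightarrow\ \rho(z)\in\rho(y)\boxplus\rho(-y)\quad\text{and}\quad\rho(y)\in\rho(y)\boxplus\rho(z).
\end{equation}

For $0\ne f\in R$, let $\rho'(f)$ be the image by $\rho$ of the leading term of $f$ for the order $\prec$, and let $\rho'(0)=0$. This map is multiplicative and extends to $K_0=\Frac R$. We check that it is a homomorphism. Let $f,g\in R$ be non-zero, with leading terms $y,z$ for $\prec$.
\begin{enumerate}
\item[a)] If $|z|\prec|y|$, then $\rho'(f+g)=\rho(y)\in\rho(y)\boxplus\rho(z)$ by \eqref{absorb}. The case $|y|\prec|z|$ is symmetric.
\item[b)] If $|y|=|z|$ and $y+z\ne0$, then $\rho'(f+g)=\rho(y+z)\in\rho(y)\boxplus\rho(z)$.
\item[c)] If $z=-y$, then $f+g$ is zero or has a leading term of degree $\prec|y|$. Hence $\rho'(f+g)\in\rho(y)\boxplus\rho(-y)$ by \eqref{absorb}.
\end{enumerate}
Thus $(K_0,\rho',\tau)$ is a $W$-model of $H$. The morphism from $W$ to this model fixes $T$, so that $\rho(1+x)=\rho'(1+x)$ for all $x\in T$. When $|x|=\delta$, the left side is $x$ and the right side is $1$. This contradiction proves \eqref{notD}.

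For $c\in k^\times$, the monomial $y=c/\rho(c)$ satisfies $\rho(y)=\rho(y^{-1})=1\in D$. By \eqref{notD} one has $|y|=1$, \ie $\rho(c)\in\mu$. Therefore $k^\times/(G\cap k)$ is a torsion group, and Lemma~\ref{cyclo}\,$(i)$ gives $\mu=\{\pm1\}$. So $H=\Sg(\Gamma)$ as a multiplicative monoid, and $D=\{z:|z|\le1\}$.

It remains to verify \eqref{law}. One has $x\boxplus x=\{x\}$ and $x\boxplus(-x)=xD$. Let $|y|<|x|$ and $z\in x\boxplus y$. Since each set $wD$ is stable under hyperaddition, $|z|\le|x|$. For the same reason, $x\in z\boxplus(-y)$ gives $|x|\le\max(|z|,|y|)$. Hence $z=\pm x$. If $z=-x$, then $y\in z\boxplus(-x)=\{-x\}$, which is false. Thus $x\boxplus y=\{x\}$.
\end{proof}

\section{Rigidity of the Frobenius}\label{sec:frob}

In this section we prove that a $W$-model which carries a Frobenius is monomial. The essential step, in \S\ref{sub:rational}, concerns rational functions of one variable.

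\subsection{Semifields of rational functions}\label{sub:rational}

We use the representation theorem in the following form (\cite{Kri}, \cite{BeS}; \cf \cite{Ma}, Theorem 5.4.4).

\begin{thm}\label{krivine}
Let $A$ be a commutative $\Q$-algebra. Let $S\subset A$ contain the non-negative rationals, be stable under sums and products, and satisfy $A=\Z+S$. If $a\in A$ satisfies $\varphi(a)>0$ for every ring homomorphism $\varphi:A\to\R$ with $\varphi(S)\subset[0,\infty)$, then $a\in S$.
\end{thm}

Let $x$ be an indeterminate and $n\ge3$ an odd integer. We put
\[
\Sigma=\{0,\infty,1,-1\},\qquad \partial h=h(x^n)/h(x)^n\quad\text{for }h\in\Q(x)^\times .
\]
Each point of $\Sigma$ is fixed by $x\mapsto x^n$. Throughout \S\ref{sub:rational}, $P$ denotes a semifield in $\Q(x)$ {\em which contains $\partial h$ for all $h\in\Q(x)^\times$}. We let $A$ be the $\Q$-algebra generated by the elements $1/(1+g)$, $g\in P$. We shall use in particular the elements
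\[
g_a=\partial(1+ax)=\frac{1+ax^n}{(1+ax)^n}\in P,\qquad a\in\Q.
\]

\begin{lem}\label{conductor}
There is an integer $M\ge1$ such that $A$ contains every $e\in\Q(x)$ which vanishes to order at least $M$ at each point of $\Sigma$.
\end{lem}
\begin{proof}
We first show that $L=\Frac A$ equals $\Q(x)$. The field $L$ contains the $g_a$, and $g_1$ is not constant, so $x$ is algebraic over $L$. If $x'$ is a conjugate of $x$ over $L$, then $g_a(x')=g_a(x)$ for all $a\in\Q$. The two sides then agree as rational functions of $a$, and comparing their poles gives $x'=x$. Hence $x\in L$.

Next we show that the integral closure of $A$ in $\Q(x)$ contains the ring $\cO$ of functions with no pole on $\Sigma$. This closure is the intersection of the valuation rings which contain $A$. So it suffices to prove that for each algebraic number $\xi\notin\Sigma$, some element of $A$ has a pole at $\xi$. Suppose not. Then $g(\xi)\ne-1$ for all $g\in P$. If $\xi^n$ were not conjugate to $\xi$ over $\Q$, there would be $h\in\Q[x]$ with $h(\xi)=1$ and $h(\xi^n)=-1$, whence $\partial h(\xi)=-1$. Therefore $\xi\mapsto\xi^n$ defines an automorphism $\sigma$ of $\Q(\xi)$. Since $\sigma$ has finite order, $\xi$ is a root of unity. The finite non-zero values $g(\xi)$, $g\in P$, form a group which does not contain $-1$, and hence a semifield in $\Q(\xi)$. Taking $g=\partial h$, one sees that it contains $\sigma(c)/c^n$ for every $c\in\Q(\xi)^\times$. This contradicts Lemma~\ref{cyclo}\,$(ii)$.

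Let $B\subset A$ be a finitely generated $\Q$-subalgebra with field of fractions $\Q(x)$. Its normalization $\tilde B$ is a Dedekind domain and a finite $B$-module, so $b\tilde B\subset B$ for some non-zero $b\in B$. The ring $A\tilde B$ lies between a Dedekind domain and its field of fractions, and is therefore integrally closed. Thus $\cO\subset A\tilde B$ and $b\cO\subset A$. Any $M\ge1$ which exceeds the orders of $b$ at the points of $\Sigma$ has the required property.
\end{proof}

\begin{lem}\label{flat}
If $e\in\Q(x)$ vanishes to order at least $M$ at each point of $\Sigma$, then $1+e\in P$.
\end{lem}
\begin{proof}
Let $S\subset A$ be the semiring generated by the non-negative rationals and the $1/(1+g)$, $g\in P$. Then $S\subset P\cup\{0\}$. Consider the $u\in A$ such that $N\pm u\in S$ for some integer $N$. They form a $\Q$-subalgebra, by the identity
\[
2(NN'\pm uu')=(N+u)(N'\pm u')+(N-u)(N'\mp u').
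\]
This subalgebra contains the generators of $A$, since $1-1/(1+g)=1/(1+g^{-1})$. Hence $A=\Z+S$.

Let $\varphi:A\to\R$ be a homomorphism which is non-negative on $S$. By Chevalley's extension theorem it extends to a $\C$-valued place of $\Q(x)$, so it is the evaluation at a point $\xi\in\C\cup\{\infty\}$. Since $\varphi(1/(1+g))\in[0,1]$, one has $g(\xi)\in[0,\infty]$ for all $g\in P$.

We claim that $\xi\in\Sigma$. Otherwise consider the rational function $a\mapsto(1+a\xi^n)/(1+a\xi)^n$, whose only pole is $-1/\xi$. Its values at all other rational points are the numbers $g_a(\xi)\ge0$. It therefore has real coefficients, and so $\xi$ is real. Then $\xi^n\ne\xi$, and the function has a simple real zero at $a=-1/\xi^n$. It changes sign there, which is a contradiction.

By Lemma~\ref{conductor} one has $1+e\in A$, and the claim gives $\varphi(1+e)=1$ for all $\varphi$ as above. By Theorem~\ref{krivine}, $1+e\in S\setminus\{0\}\subset P$.
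\end{proof}

\begin{prop}\label{jets}
Let $h\in\Q(x)$ take the value $1$ on $\Sigma$ and satisfy $h'(1)=h'(-1)=0$. Then $h\in P$.
\end{prop}
\begin{proof}
We identify the completed local ring at each point of $\Sigma$ with $\Q[[z]]$, and we solve the equation $\partial(e^\lambda)=h$ there.

At $0$ and $\infty$ we take $z=x$ and $z=1/x$. The equation reads $\lambda(z^n)-n\lambda(z)=\log h$. It has a solution in $z\Q[[z]]$, whose coefficients are determined recursively.

At $\pm1$ we put $x=\pm e^z$. The equation reads $\lambda(nz)-n\lambda(z)=\log h$. The operator on the left multiplies $z^j$ by $n^j-n$. Since $\log h\in z^2\Q[[z]]$, there is a solution in $z^2\Q[[z]]$.

By weak approximation, choose $u\in\Q(x)^\times$ congruent modulo $z^M$ to the series $e^\lambda$ at each of the four points. Lemma~\ref{flat} gives $h/\partial u\in P$, and hence $h\in P$.
\end{proof}

\subsection{$W$-models with a Frobenius}

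\begin{defn}\label{deffrob}
A Frobenius of exponent $n\ge2$ on a $W$-model $(K,\rho,\tau)$ is a field endomorphism $F$ of $K$ such that $F(x)=x^n$ for all $x\in T$ and $\rho(F(f))=\rho(f)^n$ for all $f\in K$.
\end{defn}

The exponent is odd, because $F(-1)=-1$.

\begin{thm}\label{rigid}
If a $W$-model of a hyperfield of characteristic one has a Frobenius, then $\mu=\{\pm1\}$ and the model is monomial. In particular $T\simeq\{\pm1\}\times\Gamma$ for a totally ordered group $\Gamma$, and \eqref{lead} holds.
\end{thm}
\begin{proof}
One has $F(f)/f^n\in G$ for all $f\in K^\times$. For $\zeta\in\mu$, the map $F$ restricts to an automorphism of $\Q(\zeta)$, so Lemma~\ref{cyclo}\,$(ii)$ gives $\zeta=\pm1$. Thus $k=\Q$, and we must show that for $x\in T\setminus\{\pm1\}$ either $x$ or $x^{-1}$ is infinitesimal.

Such an $x$ is transcendental, since otherwise the distinct elements $F^j(x)=x^{n^j}$ would all be roots of its minimal polynomial. The semifield $P=G\cap\Q(x)$ contains $\partial h=F(h)/h^n$ for all $h\in\Q(x)^\times$, so \S\ref{sub:rational} applies. Suppose that $h\in\Q(x)$ has no zero or pole on $\Sigma$ and that $h'(1)=h'(-1)=0$. Proposition~\ref{jets} then gives $h(x^n)/h(x)\in G$, \ie $\rho(h)^{n-1}=1$. We have proved
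\begin{equation}\label{pm}
h\text{ has no zero or pole on }\Sigma,\quad h'(1)=h'(-1)=0\quad\Longrightarrow\quad\rho(h)=\pm1.
\end{equation}

Let $f=(1-x)/(1+x)$ and
\[
h=\frac{F(f)}{f}=\frac{1+x+x^2+\dots+x^{n-1}}{1-x+x^2-\dots+x^{n-1}}.
\]
The values of $h$ at $0,\infty,1,-1$ are $1,1,n,1/n$. Differentiating the identity $h(1/x)=h(x)$ gives $h'(\pm1)=0$. By \eqref{pm}, $\rho(f)^{n-1}=\pm1$, and therefore $\rho(f)=\pm1$. Replacing $x$ by $x^{-1}$ changes $f$ into $-f$, so we may assume that $f\in G$. Then $1+x=2/(1+f)$ and $1-x=f\cdot(1+x)$ belong to $G$. By convex combination
\begin{equation}\label{small}
1+bx\in G\qquad\text{for all }b\in\Q\cap[-1,1].
\end{equation}

Now let $a\in\Q\setminus[-1,1]$. For a rational function $h$ with no zero or pole at $\pm1$, put
\[
\nu(h)=\Big(-{\rm ord}_\infty h,\ \frac{h'(1)}{h(1)},\ \frac{h'(-1)}{h(-1)}\Big)\in\Q^3 .
\]
The map $\nu$ transforms products into sums. The vectors $\nu(1+bx)=(1,\frac b{1+b},\frac b{1-b})$, for non-zero rational $b\in(-1,1)$, span $\Q^3$, because their three coordinates are linearly independent rational functions of $b$. Hence there are such numbers $b_j$, integers $m_j$ and an integer $N\ge1$ for which
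\[
h=(1+ax)^N\prod_j(1+b_jx)^{m_j}
\]
satisfies $\nu(h)=0$. This function fulfills the hypothesis of \eqref{pm}. Using \eqref{small} we get $\rho(1+ax)^N=\pm1$, so that $\rho(1+ax)=\pm1$. If the sign were negative, then $-ax=1+(-1-ax)$ would lie in $G$, and $x=\rho(x)$ would be $\pm1$. Thus $1+ax\in G$, and $x$ is infinitesimal. The last assertion is Lemma~\ref{graded}\,$(iii)$.
\end{proof}

\subsection{Classification in the perfect case}

\begin{thm}\label{main}
Let $H$ be a hyperfield of characteristic one such that $\phi(x)=x^n$ is an automorphism of $H$ for some $n\ge2$. Then $H$ has a universal $W$-model if and only if $H\simeq\Sg(\Gamma)$ for a totally ordered abelian group $\Gamma$. In that case $W(H)=\Frac\Q[\Gamma]$ and $W(H)/G\to H$ is an isomorphism.
\end{thm}
\begin{proof}
Let $(W,\rho,\tau)$ be universal. As in \cite{CC}, Proposition 3.5, the triple $(W,\phi^{-1}\circ\rho,\tau\circ\phi)$ is a $W$-model. The morphism $F$ from the first model to the second satisfies $F\circ\tau=\tau\circ\phi$ and $\rho\circ F=\phi\circ\rho$, so it is a Frobenius. By Theorems~\ref{rigid} and \ref{criterion}, $H\simeq\Sg(\Gamma)$. The other assertions are Proposition~\ref{exist}.
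\end{proof}

The hyperfield $\Sg(\Gamma)$ is perfect exactly when $\Gamma$ is divisible by every odd integer. These ordered groups thus classify the perfect hyperfields of characteristic one with a universal $W$-model.

\begin{cor}\label{unique}
Let $\boxplus$ make the multiplicative monoid $\R$ a perfect hyperfield of characteristic one. If the graph of $\boxplus$ is closed in $\R^3$ and a universal $W$-model exists, then this hyperfield is $\trop$.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, the law is given by \eqref{law} for some total order $\prec$ on the group $\R_+^\times$. Since $1\boxplus(-1)$ is closed, the sets $\{x\prec1\}$ and $\{x\succ1\}$ are closed in $\R_+^\times\setminus\{1\}$. They are therefore its two components, and $\prec$ is the usual order or its opposite. In the second case $\epsilon\in1\boxplus\epsilon$ for $0<\epsilon<1$, which gives in the limit the false relation $0\in1\boxplus0$.
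\end{proof}

\begin{example}
For non-zero real numbers put $x\boxplus y=\{x,y\}$ if $y\ne-x$, and $x\boxplus(-x)=\R$. This defines a perfect hyperfield of characteristic one. Every total order on the group $\R_+^\times$ gives a $W$-model by \eqref{lead}, and there is no universal one. Theorem~\ref{main} also shows that there is no universal $W$-model for the perfect hyperfield $\R^{\rm convex}$ of \cite{CCmon}, in which the sum of two distinct positive numbers is the open interval between them.
\end{example}

\section{Variation of the Teichm\"uller section}\label{sec:twist}

In this section we make no hypothesis on the power maps. Their role is taken by the homomorphisms $\chi:H^\times\to G$, each of which changes a section $\tau$ into another section $\chi\tau$.

\begin{lem}\label{two}
Let $(K,\rho,\tau)$ be a $W$-model of $H$ and $y\in K^\times$. If $\rho(1+ay)$ depends only on the sign of $a\in\Q^\times$, then $y$ or $y^{-1}$ is infinitesimal.
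\end{lem}
\begin{proof}
Put $u=1+y$ and $v=1-y$. They are non-zero, since $1+ay$ vanishes for at most one value of $a$. Let $s=4/5$. One has $u\pm sv=(1\pm s)+(1\mp s)y$ and $v\pm su=(1\pm s)-(1\mp s)y$. Hence $\rho(u\pm sv)=\rho(u)$ and $\rho(v\pm su)=\rho(v)$. The element $w=u^2+3s^2v^2$ satisfies
\begin{align*}
2uw&=(u+sv)^3+(u-sv)^3,\\
2s^2w&=(v+su)^2+(v-su)^2+2(3s^4-1)v^2 ,
\end{align*}
and $3s^4>1$. As the fibres of $\rho$ are stable under addition, the first identity gives $\rho(w)=\rho(u)^2$ and the second gives $\rho(w)=\rho(v)^2$. Since $T\subset K^\times$, it follows that $\rho(u)=\pm\rho(v)$.

If $\rho(u)=\rho(v)$, this common value is $\rho(u+v)=1$, and $y$ is infinitesimal. If $\rho(u)=\rho(-v)$, this common value is $\rho(u-v)=\rho(y)$. Then $\rho(1+ay)=\rho(ay)$ for all $a\ne0$, and $y^{-1}$ is infinitesimal.
\end{proof}

\begin{prop}\label{twist}
Assume that $H$ has a universal $W$-model. Assume also that for every $x\in H^\times$ of infinite order and every rational $b>1$, there are a $W$-model $(K',\rho',\tau')$ of $H$, with kernel $G'$, and a homomorphism $\chi:H^\times\to G'$ with $\chi(x)-b\in G'$. Then $H\simeq\Sg(\Gamma)$ for some $\Gamma$.
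\end{prop}
\begin{proof}
Let $(W,\rho,\tau)$ be universal and let $y=cx\in W$ be a monomial with $x\notin\mu$. Fix $a\in\Q^\times$ and a rational $b>1$. Choose $K'$ and $\chi$ as in the statement, and put $q=\chi(x)$. Let $\alpha$ and $\alpha_\chi$ be the morphisms from $W$ to the models $(K',\rho',\tau')$ and $(K',\rho',\chi\tau')$. Since $G'$ is torsion free, $\chi$ is trivial on $\mu$, so these morphisms agree on $k$. With $y'=\alpha(y)$ one has $\alpha_\chi(y)=qy'$, and therefore
\[
\rho'(1+ay')=\rho(1+ay)=\rho'(1+aqy').
\]
In the identity
\[
(q-1)(1+aby')=(q-b)(1+ay')+(b-1)(1+aqy')
\]
the coefficients $q-b$, $b-1$ and their sum $q-1$ belong to $G'$. Hence $\rho(1+aby)=\rho(1+ay)$. By Lemma~\ref{two} the universal model is monomial, and Theorem~\ref{criterion} applies.
\end{proof}

Ultrapowers of hyperfields are formed using the ternary relation $z\in x\boxplus y$. By \L o\'s's theorem, they preserve characteristic one and they take $W$-models to $W$-models.

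\begin{thm}\label{tfae}
For a hyperfield $H$ of characteristic one the following are equivalent.

$(i)$~$H\simeq\Sg(\Gamma)$ for some totally ordered abelian group $\Gamma$.

$(ii)$~$H$ has a universal $W$-model, and this model has a Frobenius.

$(iii)$~$H$ has a universal $W$-model, and some $W$-model of $H$ contains the field $\R$.

$(iv)$~$H$ and all its ultrapowers have universal $W$-models.
\end{thm}
\begin{proof}
Assume $(i)$. The universal model is given by Proposition~\ref{exist}, and $[\gamma]\mapsto[\gamma^3]$ defines a Frobenius on it. Formula \eqref{lead} with real coefficients makes $\Frac\R[\Gamma]$ a $W$-model. An ultrapower of $\Sg(\Gamma)$ is $\Sg(\Gamma^*)$, where $\Gamma^*$ is the ultrapower of $\Gamma$. Thus $(ii)$, $(iii)$ and $(iv)$ hold.

$(ii)\Rightarrow(i)$ follows from Theorems~\ref{rigid} and \ref{criterion}.

$(iii)\Rightarrow(i)$.~Let $(K',\rho',\tau')$ be a model containing $\R$. The formula $\psi(r)=2^r/\tau'(\rho'(2^r))$ defines a homomorphism $\psi:\Q\to G'$, and $\psi(N)=2^N$ for $N\in\Z$. Given $x$ of infinite order and $b>1$, choose $N$ with $2^N>b$. Since $\Q$ is divisible, there is a homomorphism $\ell:H^\times\to\Q$ with $\ell(x)=N$. Proposition~\ref{twist} applies with $\chi=\psi\circ\ell$.

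$(iv)\Rightarrow(i)$.~Let $*$ denote the ultrapower for a non-principal ultrafilter on $\N$. Then $W(H)^*$ is a $W$-model of $H^*$ with kernel $G^*$. For $r\in\Q$ the number $r\,m!$ is an integer for all large $m$, so $\psi(r)=(2^{r\,m!})_m$ defines a homomorphism $\psi:\Q\to G^*$. One has $\psi(1)-b\in G^*$ for every rational $b$. Given $x\in(H^*)^\times$ of infinite order, choose $\ell:(H^*)^\times\to\Q$ with $\ell(x)=1$ and put $\chi=\psi\circ\ell$. Proposition~\ref{twist} gives $H^*\simeq\Sg(\Gamma')$. Now $H^\times$ is a subgroup of $(H^*)^\times$ containing $-1$, and the relation $z\in x\boxplus y$ on $H$ is induced from $H^*$. Hence $H\simeq\Sg(H^\times\cap\Gamma')$.
\end{proof}

\begin{cor}
Let $H$ be of characteristic one, with $H^\times$ free modulo torsion (for instance finitely generated). Then $H$ has a universal $W$-model if and only if $H\simeq\Sg(\Gamma)$ for some $\Gamma$.
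\end{cor}
\begin{proof}
For $x$ of infinite order there are homomorphisms $\ell:H^\times\to\Z$ with $\ell(x)$ arbitrarily large. Apply Proposition~\ref{twist} with $K'=W(H)$ and $\chi=2^\ell$. The converse is Proposition~\ref{exist}.
\end{proof}

\section{A universal $W$-model which does not recover its hyperfield}\label{sec:exotic}

In this section we show that the hypothesis on the power map cannot be removed from Theorem~\ref{main}. Our examples are hyperfields whose addition encodes a projective geometry and whose section cannot be varied.

\begin{prop}\label{projective}
Let $k\subset K$ be a field extension of infinite degree and $P$ a subgroup of $k^\times$. Assume that $K^\times=T\times P$ with $\Hom(T,P)$ trivial. Then the subfield of $K$ generated by $T$, with the quotient map and the section given by $T$, is the universal $W$-model of $K/P$.
\end{prop}
\begin{proof}
Let $\tau$ be the section of $K\to K/P$ given by $T$, and let $(K',\rho',\tau')$ be any $W$-model. By Lemma~\ref{lift}, $\rho'$ lifts to an embedding $J:K'\to K$. The sections $J\circ\tau'$ and $\tau$ differ by a homomorphism $T\to P$, so they are equal. Hence $J(K')$ contains the field generated by $T$, and the restriction of $J^{-1}$ to this field is a morphism of $W$-models. It is unique, since its values on $T$ are prescribed.
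\end{proof}

Let $k_0=\Q(\sqrt2)\subset\R$. For a torsion free abelian group $\Lambda$, written multiplicatively, put $K_\Lambda=\Frac k_0[\Lambda]$. This is a directed union of purely transcendental extensions of $k_0$, so $k_0$ is algebraically closed in it.

\begin{lem}\label{construct}
There are a group $\Lambda\simeq\R_+^\times$ and a field $k$ with $k_0\subset k\subset K_\Lambda$, such that $k$ is algebraically closed in $K_\Lambda$ and $K_\Lambda^\times=k^\times\times\Lambda$.
\end{lem}
\begin{proof}
Call a pair $(\Lambda,k)$ admissible if $\Lambda$ is uniquely divisible, $k$ is a subfield of $K_\Lambda$ which contains $k_0$ and is algebraically closed in $K_\Lambda$, and $k\cap\Lambda=\{1\}$. The pair $(\R_+^\times,k_0)$ is admissible, where $\R_+^\times$ is viewed as an abstract group. So is the union of an increasing chain of admissible pairs.

Let $(\Lambda,k)$ be admissible and let $f\in K_\Lambda^\times$ lie outside $k^\times\Lambda$. Put $\Lambda'=\Lambda\times t^\Q$ for a new symbol $t$. The element $s=f/t$ is transcendental over $K_\Lambda$. Let $k'$ be the algebraic closure of $k(s)$ in $K_{\Lambda'}$. Then $f=st\in k'^\times\Lambda'$, and we claim that $(\Lambda',k')$ is admissible. Suppose that $1\ne\lambda t^r\in k'$, with $\lambda\in\Lambda$. Passing to a power, we may assume that $r\in\Z$. Then $\lambda f^r=\lambda t^rs^r$ is an element of $K_\Lambda$ which is algebraic over $k(s)$, and hence over $k$. If $r=0$, this contradicts $k\cap\Lambda=\{1\}$. If $r\ne0$, then $\lambda^{1/r}f$ is algebraic over $k$ and so lies in $k$, contrary to the choice of $f$. This proves the claim.

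Applying this step by transfinite induction to all $f\in K_\Lambda^\times$, one obtains an admissible pair $(\Lambda_1,k_1)$ containing $(\Lambda,k)$ with $K_\Lambda^\times\subset k_1^\times\Lambda_1$. We start from $(\R_+^\times,k_0)$, repeat this construction countably many times and take the union. The resulting group is a $\Q$-vector space whose dimension is the continuum, and it is thus isomorphic to $\R_+^\times$.
\end{proof}

\begin{thm}\label{exotic}
There is a hyperfield $H$ of characteristic one, with multiplicative monoid $\R$, which has the following properties.

$(i)$~$H$ has a universal $W$-model, with field $W=\Frac\Q[\R_+^\times]$ and section $\tau(\pm x)=\pm[x]$.

$(ii)$~The homomorphism $W/G\to H$ is not an isomorphism. In particular $H$ is not of the form $\Sg(\Gamma)$.
\end{thm}
\begin{proof}
Take $(\Lambda,k)$ as in Lemma~\ref{construct}, identify $\Lambda$ with $\R_+^\times$, and order $K=K_\Lambda$ by the sign of the leading coefficient. Let $P$ be the group of positive elements of $k$, and put $H=K/P$ and $T=\pm\Lambda$. Since $P$ is a semifield, $H$ is of characteristic one. One has $K^\times=T\times P$, so $H^\times\simeq\R^\times$. The degree $[K:k]$ is infinite, because $k\neq K$ is algebraically closed in $K$.

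$(i)$~By Proposition~\ref{projective}, it suffices to show that $\Hom(T,P)$ is trivial. As $P$ is torsion free and $\Lambda$ is divisible, it is enough to prove that an element $f\in P$ which has an $m$-th root in $K$ for every $m$ equals $1$. For some finitely generated subgroup $\Lambda_1\subset\Lambda$, $f$ is a rational function on the torus ${\rm Spec}\,k_0[\Lambda_1]$. Given $m$, it becomes an $m$-th power on the torus of a larger finitely generated subgroup. The morphism between the two tori is smooth and surjective, so it preserves multiplicities of divisors. All multiplicities of the divisor of $f$ are thus divisible by every $m$, and $f$ is a unit of $k_0[\Lambda_1]$. Hence $f=a\lambda$ with $a\in k_0^\times$ and $\lambda\in\Lambda$. Since $f\in k$, one has $\lambda=1$. The roots of $a$ lie in $k_0$, and $k_0^\times$ is the product of $\{\pm1\}$ by a free abelian group. Therefore $a=1$.

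$(ii)$~One has $G=P\cap W$. Let $x\in\Lambda$, $x\ne1$. The class of $1+\sqrt2\,x$ belongs to $1\boxplus x$ in $H$. If it came from the corresponding hypersum in $W/G$, there would be $g\in G$ and $p\in P$ with $1+gx=p(1+\sqrt2\,x)$. Since $x\notin k$, this forces $p=1$ and $g=\sqrt2$. But $\sqrt2\notin W=\Frac\Q[\Lambda]$. The last assertion follows from Proposition~\ref{exist}.
\end{proof}

\begin{rem}
Characteristic one is also needed in Theorem~\ref{main}, even if one sets aside fields, which are their own universal $W$-models. Let $p$ be an odd prime and $K=\F_p((t^\Q))$ the field of Hahn series. This field is perfect and henselian, so the series with leading coefficient $1$ form a divisible complement of $\F_p^\times$. By Proposition~\ref{projective}, $K/\F_p^\times$ has a universal $W$-model. The map $x\mapsto x^p$ is an automorphism of this hyperfield, in which $1\boxplus1=\{0,1\}$.
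\end{rem}

\begin{rem}
In Theorem~\ref{exotic} all odd power maps are bijective, so bijectivity alone does not suffice in Theorem~\ref{main}. We do not know whether it suffices that $x\mapsto x^n$ be an endomorphism of $H$. By Theorem~\ref{tfae}, it does whenever this endomorphism lifts to a Frobenius of $W(H)$.
\end{rem}

\appendix
\section{Lifting of homomorphisms}\label{app}

In this appendix we prove the lemma used in Section~\ref{sec:exotic}. It is a variant of the lifting theorem of Connes and Consani for homomorphisms $A_1/K_1^\times\to A_2/K_2^\times$ (\cite{CCad}, \S3). The proof follows the classical proof of the fundamental theorem of projective geometry.

\begin{lem}\label{lift}
Let $k\subset K$ be a field extension of infinite degree, $P$ a subgroup of $k^\times$, and $\rho:K'\to K/P$ a surjective homomorphism from a field $K'$. Then $\rho$ lifts to a field homomorphism $J:K'\to K$.
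\end{lem}
\begin{proof}
We view each $\rho(f)$ as a $P$-orbit in $K$, so that $\rho(f+g)\subset\rho(f)+\rho(g)$. Let $\langle f_1,\dots,f_r\rangle$ be the $k$-span of the orbits $\rho(f_i)$. By hypothesis, one can choose $h\in K'$ with $\rho(h)$ outside any given finite dimensional subspace of $K$.

If $\rho(f)\not\subset k$, the inclusion $\rho(1+f)\subset P+\rho(f)$ gives an element $j(f)\in\rho(f)$ with $1+j(f)\in\rho(1+f)$. It is unique, by linear independence. We claim that
\begin{equation}\label{add}
\dim\langle1,f,g\rangle=3\ \Longrightarrow\ j(f+g)=j(f)+j(g).
\end{equation}
Indeed, $\rho(1+f+g)$ is contained in both $P(1+j(f))+Pj(g)$ and $P(1+j(g))+Pj(f)$, so it is the orbit of $1+j(f)+j(g)$. It is also contained in $P+\rho(f+g)$, and $\rho(f+g)\subset\langle f,g\rangle$. Hence $j(f)+j(g)\in\rho(f+g)$, which proves \eqref{add}.

For any $f\in K'$, choose $h$ with $\rho(h)\not\subset\langle1,f\rangle$ and put $J(f)=j(f+h)-j(h)$. If $\rho(h')\not\subset\langle1,f,h\rangle$, then \eqref{add} gives
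\[
j(f+h)+j(h')=j(f+h+h')=j(f+h')+j(h).
\]
Any two choices of $h$ can be compared with a common $h'$, so $J$ is well defined. Taking $\rho(h)\not\subset\langle1,f,g\rangle$ and computing $J(f)$ with $g+h$, one gets $J(f+g)=J(f)+J(g)$.

Next, choose $\rho(h)\not\subset\langle1,f\rangle+kJ(f)$ and write $j(f+h)=w+pj(h)$ with $w\in\rho(f)$, $p\in P$. Then $J(f)-w=(p-1)j(h)$, so $p=1$ and $J(f)\in\rho(f)$. For $f=1$, the elements $J(1)+j(h)$ and $1+j(h)$ lie in the same orbit $\rho(1+h)$, whence $J(1)=1$.

Finally, any additive lift of $\rho$ which maps $1$ to $1$ has the defining property of $j$, and so it equals $J$. For $f\ne0$, the map $g\mapsto J(fg)/J(f)$ is such a lift. Thus $J$ is multiplicative.
\end{proof}

\end{document}
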